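\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\epsilon}

\title{Tight Bounds on the Approximation Performance of Fictitious Play}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far from best responses Fictitious Play can keep both players of an $n\times n$ game with payoffs in $[0,1]$. Goldberg, Savani, S{\o}rensen and Ventre showed that the largest regret both players can suffer perpetually lies between $1/2-O(1/n^{1-\delta})$ and $1/2-1/(2n)$. We improve both bounds and show that in the long run it is
\[
\frac12-\frac{\ln n+1+\ln 2+o(1)}{2n}.
\]
We also show that, in the worst case, the best approximate Nash equilibrium visited has error $1/2-\Theta(\log n/n)$, whereas for the last iterate the asymptotic guarantee $1/2-1/(2n)$ is exactly optimal for every $n\ge3$.
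\end{abstract}

\section{Introduction}

In Fictitious Play (FP), two players choose arbitrary actions at step 1. At every later step, each chooses a best response to the empirical distribution of the other's earlier actions. The process converges to equilibrium in zero-sum games~\cite{Rob}, but it can cycle in general games~\cite{Sha}. One may then ask how close to equilibrium it comes.

Payoffs lie in $[0,1]$ throughout. The \emph{regret} $\eps_P(t)$ of player $P\in\{1,2\}$ is what $P$ gains by switching to a best response when both players use their empirical distributions after $t$ steps. These distributions form an $\eps$-Nash equilibrium exactly when both regrets are at most $\eps$.

Conitzer~\cite{Con} proved that $\eps_P(t)\le(t+1)/2t$, and that this is tight if the number of actions is unlimited. For each $\delta>0$, Goldberg, Savani, S{\o}rensen and Ventre~\cite{GSSV} constructed $n\times n$ games in which both regrets are at least $1/2-O(1/n^{1-\delta})$ at every step. They also proved that $\eps_P(t)\le 1/2+1/t-1/(2n)$ when $n$ divides $t$. We know of no later improvement of either bound. Recent lower bounds for FP concern its speed in classes of games where it does converge~\cite{DP,PPSC,Wang,ALW}.

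Our main result closes this gap. Taking the supremum over all $n\times n$ games and all runs of FP,
\begin{equation}\label{eq:main}
\sup\ \liminf_{t\to\infty}\ \min\{\eps_1(t),\eps_2(t)\}
=\frac12-\frac{\ln(2en)}{2n}+O\!\left(\frac{\ln^2n}{n^{3/2}}\right).
\end{equation}
The same formula holds for the regret of a single player and for the average of the two regrets. Section~\ref{sec:LB} proves the lower bound, using symmetric games in which no ties occur. It also gives games in which both regrets are at least $1/2-(\ln n+4)/(2n)$ from the very first step. Section~\ref{sec:UB} proves the upper bound.

Section~\ref{sec:max} treats the larger of the two regrets. Its worst-case limit inferior is $1/2-c_n\ln n/n$, where $3/8-o(1)\le c_n\le29/60+o(1)$. So the order is the same as in~\eqref{eq:main} but the constant is different. We do not determine this constant. Section~\ref{sec:last} shows that the worst-case limit superior is exactly $1/2-1/(2n)$.

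Several ingredients come from earlier work. From~\cite{GSSV} we take the plan of a symmetric game in which the chain of~\cite{Con} leads into a cycle of slowly growing blocks, and the idea of bounding regret through the last occurrence of each action. Cycles of geometrically growing blocks go back to Shapley~\cite{Sha}; see~\cite{GH} for rock-paper-scissors.

\section{Lower Bound}\label{sec:LB}

\begin{figure}[htb]
\[
\begin{pmatrix}
1&q&q&0&0\\ 0&1&q&q&0\\ 0&0&1&q&q\\ q&0&0&1&q\\ q&q&0&0&1
\end{pmatrix}
\]
\caption{The costs among the cyclic actions for $k=2$.}\label{fig:game}
\end{figure}

Fix integers $\rho\ge2$ and $2\le N=T_0<T_1<\dots<T_k=\rho N$. Put $q=\rho+1$ and $m=2k+1$, and define
\[
T_{j+k}=\rho T_j+\lfloor j/k\rfloor,\qquad \ell_j=T_j-T_{j-1},\qquad S_j=T_{j-1}-j/m\qquad(j\ge1).
\]
Let $\theta_j=S_j$ for $1\le j\le k+1$. For $1\le i\le k$ let
\[
\theta_{k+1+i}=S_{k+1+i}-q(T_i-N)=qN-T_i+\lfloor i/k\rfloor-(k+1+i)/m .
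\]
Then $\theta_1=N-1/m$, and $N\le\theta_j\le qN$ for $2\le j\le m$.

The game is symmetric. Playing $i$ against $j$ has a \emph{cost} $K(i,j)\in[0,q]$ and pays $R(i,j)=1-K(i,j)/q$. There are $m$ \emph{cyclic} actions, numbered modulo $m$, and some \emph{opening} actions $\sigma_1,\sigma_2,\dots$. Both players start at $\sigma_1$.
\begin{itemize}
\item For cyclic $i,j$, the cost $K(i,j)$ is $1$ if $j=i$, is $q$ if $j\in\{i+1,\dots,i+k\}$, and is $0$ otherwise (Figure~\ref{fig:game}).
\item For cyclic $j\in\{1,\dots,m\}$ and any opening action $\sigma$, we have $K(j,\sigma)=\theta_j/N$ and $K(\sigma,j)=q$.
\end{itemize}
We use two versions of the opening.
\begin{itemize}
\item \emph{Opening A} is a chain $\sigma_1,\dots,\sigma_N$, as in~\cite{Con}. The cost $K(\sigma_u,\sigma_v)$ is $q$ if $u\le v$, is $0$ if $u=v+1$, and is $1$ if $u>v+1$.
\item \emph{Opening B} has two actions. Action $\sigma_1$ always costs $q$, while $K(\sigma_2,\sigma_1)=0$ and $K(\sigma_2,\sigma_2)=\frac{2N-1}{2N-3}\cdot\frac{\theta_1}N$.
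\end{itemize}

\subsection{Overview}

The cyclic part is rock-paper-scissors with $m$ actions, in which a draw is almost as good as a win. The opening sets the initial costs so that both players use action $j$ throughout \emph{block} $j$, meaning steps $T_{j-1}+1,\dots,T_j$. An action then falls behind for $k$ blocks and spends the next $k$ catching up. Each of these two stages multiplies the elapsed time by about $\rho$.

The regret falls short of $1/2$ by about $1/\rho$ because of the cost of a draw. It falls short by about $(\ln\rho)/(2m)$ more because the two mixed strategies may pick the same action. The best trade-off is $\rho\approx2m$.

\subsection{The proof}

\begin{lemma}\label{le:run}
At every step after the first, the best response is unique. Both players use opening actions in steps $1,\dots,N$, and action $j$ (modulo $m$) in block $j$. After any number $t$ of steps, the best response has total cost at most $t$.
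\end{lemma}

\begin{proof}
By symmetry the players agree as long as best responses are unique. We use induction on $t$.

In Opening A, suppose $\sigma_1,\dots,\sigma_t$ have been played. If $t<N$, then $\sigma_{t+1}$ has total cost $t-1$. All other opening actions have cost at least $t$, and the cyclic ones have cost at least $t\theta_1/N>t-1$. In Opening B, suppose $\sigma_1$ has been followed by $t-1$ copies of $\sigma_2$. The cost of $\sigma_2$ is below $t\theta_1/N$ if $t<N$, and above it if $t=N$. In both cases, after step $N$ each cyclic action $j$ has cost $\theta_j$, and each opening action has cost greater than $\theta_1$. From then on the opening actions pay $q$ per step, so their costs after $t$ steps exceed $t-1/m$.

Along the stated sequence, action $j$ has cost $S_j$ when block $j$ begins. For $j\le m$ this is the definition of $\theta_j$. For later blocks it follows from
\[
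S_j+\ell_j+q(T_{j+k}-T_j)=qT_{j+k}-\rho T_j-j/m=T_{j+2k}-1-j/m=S_{j+m}.
\]
Now let $T_{j-1}\le t<T_j$. After $t$ steps, action $j$ has cost $t-j/m$. Every other cyclic action has a representative $i$ in one of three ranges.
\begin{itemize}
\item If $j<i\le j+k$, it pays nothing in blocks $j,\dots,i-1$. Its cost is $S_i\ge S_{j+1}>t-j/m$.
\item If $j-k\le i<j$ and $i\ge1$, its cost is $T_i-i/m+q(t-T_i)>t-j/m$.
\item If $j-k\le i\le0$, its cost is $\theta_{i+m}+q(t-N)\ge t$.
\end{itemize}
So $j$ is the unique choice at step $t+1$.
\end{proof}

\begin{lemma}\label{le:regret}
Suppose $\ell_j\le hT_{j-1}$ for $1\le j\le k$, and put $h'=h+\frac1{(\rho-1)N}$. With Opening A, both regrets at every step $t$ are at least
\[
\frac12-\frac1q-\frac1{\rho^2}-\frac{h'}4 .
\]
With Opening B, the same holds after subtracting $N^2/(2t^2)$.
\end{lemma}

\begin{proof}
Let $s_u$ be the action at step $u$. The best response earns at least $1-1/q$. The empirical strategy earns
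\[
\frac1{2t^2}\sum_{u,v\le t}\bigl(R(s_u,s_v)+R(s_v,s_u)\bigr).
\]
Every summand is at most 2. It is at most 1 unless $s_u=s_v$ and this action is either cyclic or belongs to Opening B. The latter case accounts for at most $N^2$ pairs $(u,v)$. We count the pairs in the former case.

We have $\ell_{j+k}\le\rho\ell_j+1$ and $T_{j+k}\ge\rho T_j$. Hence $\ell_{j+pk}\le\rho^p(\ell_j+\frac1{\rho-1})$, and $\ell_j\le h'T_{j-1}$ for all $j$. If $x$ steps of block $j$ have been played, then
\[
x^2\le h'T_{j-1}x\le\tfrac{h'}2\bigl((T_{j-1}+x)^2-T_{j-1}^2\bigr).
\]
Summing shows that at most $h't^2/2$ pairs lie within a block. If $t$ is in block $j$, and $s_u=s_v$ with $u,v$ in different blocks, then $\min\{u,v\}\le T_{j-m}\le T_{j-1}/\rho^2$. There are at most $2t^2/\rho^2$ such pairs. The lemma follows.
\end{proof}

\begin{theorem}\label{thm:LB}
For all sufficiently large $n$ there are symmetric $n\times n$ games, on which FP meets no ties, in which both regrets are at least
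\begin{enumerate}
\item[(a)] $\displaystyle\frac12-\frac{\ln n+4}{2n}$ at every step $t\ge1$; or, respectively,
\item[(b)] $\displaystyle\frac12-\frac{\ln(2en)}{2n}-O\Bigl(\frac{\ln^2n}{n^2}\Bigr)$ at every step $t\ge n^3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $h$ with $hN\ge2$, define $T_j=\min\{\lfloor(1+h)T_{j-1}\rfloor,\rho N\}$, stopping at the first index $k$ with $T_k=\rho N$. For $j<k$ we have $T_j-1/h\ge(1+h)(T_{j-1}-1/h)$. Since $1/\ln(1+h)\le1/h+1/2$, this gives
\begin{equation}\label{eq:k}
k\le1+\Bigl(\frac1h+\frac12\Bigr)\ln\frac{\rho}{1-1/(hN)} .
\end{equation}
Take $\rho=2n$. For (a), use Opening A with $h=(2\ln n+5)/n$ and $N=\lceil2/h\rceil$. The number of actions is
\[
N+2k+1\le(2\ln n+2+2\ln4)/h+O(\ln n)\le n,
\]
because $2+2\ln4<5$. For (b), use Opening B with $h=2\ln(2n)/(n-3\ln n)$ and $N=n^2$. The number of actions is $2k+3\le n-2\ln n+O(1)\le n$.

Pad either game to size $n$ with actions that always pay 0. By Lemma~\ref{le:run} these are never best responses. Lemma~\ref{le:regret} gives both bounds.
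\end{proof}

\section{Upper bound}\label{sec:UB}

Consider a player with at most $n$ actions and payoff matrix $R$. Let $a_1,a_2,\dots$ be this player's FP sequence, with any tie-breaking. The opponent's sequence $b_1,b_2,\dots$ may be arbitrary. Call $1-R(i,j)$ the \emph{loss} of $i$ against $j$, and put
\[
G(t)=\min_i\sum_{v\le t}\bigl(1-R(i,b_v)\bigr),\qquad \Delta_t=G(t)-G(t-1)\in[0,1].
\]
Action $a_v$ has total loss exactly $G(v-1)$ after $v-1$ steps, and at least $G(u-1)$ after $u-1$ steps. So for $u\le v$,
\begin{equation}\label{eq:leader}
\sum_{w=u}^{v-1}\bigl(1-R(a_v,b_w)\bigr)\le G(v-1)-G(u-1).
\end{equation}
This is the comparison behind the ``be the leader'' argument of online learning~\cite{KV}.

After $t\ge u$ steps, $a_u$ has total loss $G(u-1)+(t-u+1)-\sum_{v=u}^tR(a_u,b_v)$. Subtracting $G(t)$ and summing over $u$ gives an exact formula for the regret:
\begin{equation}\label{eq:id}
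\eps(t)=\frac{t+1}{2t}-\frac{\Lambda(t)}{t^2},\qquad
\Lambda(t)=\sum_{v\le t}v\Delta_v+\sum_{u\le v\le t}R(a_u,b_v).
\end{equation}
The function $\Lambda$ is nondecreasing, and $0\le\Lambda(t)\le t^2$. To its two parts we associate the following numbers in $[0,1]$:
\[
g(u)=\frac{G(u-1)}u,\qquad c(u)=u\sum_{v\ge u}\frac{R(a_u,b_v)}{v(v+1)} .
\]
The \emph{weight} of a set $E$ of steps is $\sum_{u\in E}1/u$. All implied constants in this section are absolute.

\begin{lemma}\label{le:avg}
We have $\sum_{v\le T}\Delta_v/v=\sum_{u\le T}g(u)/u+O(1)$, and
\[
\sum_{t\le T}\frac{1-2\eps(t)}t=\sum_{u\le T}\frac{g(u)+c(u)}u+O(1).
\]
\end{lemma}

\begin{proof}
The first statement is summation by parts. For the second, use~\eqref{eq:id} and
$\frac2{t^3}=\frac1{t(t+1)}-\frac1{(t+1)(t+2)}+O(t^{-4})$. Up to $O(1)$, the left side equals
\[
\sum_{v\le T}\frac{\Lambda(v)-\Lambda(v-1)}{v(v+1)}
=\sum_{v\le T}\frac{\Delta_v}{v+1}+\sum_{u\le T}\sum_{v=u}^T\frac{R(a_u,b_v)}{v(v+1)} .
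\]
Extending all the inner sums to infinity adds at most 1.
\end{proof}

The next lemma restricts when an action can be reused.

\begin{lemma}\label{le:reuse}
If $u<v$, $a_u=a_v$ and $y=v/u$, then $c(u)g(v)\,y\ge1-c(u)-g(v)-1/y$.
\end{lemma}

\begin{proof}
The losses of $a_u$ in steps $u,\dots,v-1$ lie in $[0,1]$ and sum to at most $G(v-1)$. Since $\frac1{w(w+1)}=\int_w^{w+1}x^{-2}dx$ and $x^{-2}$ is decreasing,
\[
\sum_{w=u}^{v-1}\frac{1-R(a_u,b_w)}{w(w+1)}\le\frac1u-\frac1{u+G(v-1)} .
\]
Hence $c(u)\ge\frac1{1+g(v)y}-\frac1y$, which rearranges to the statement.
\end{proof}

\begin{theorem}\label{thm:UB}
For all sufficiently large $n$ and all $T\ge e^{n^2}$,
\[
\frac1{\ln T}\sum_{t\le T}\frac{\eps(t)}t\le\frac12-\frac{\ln(2en)}{2n}+O\Bigl(\frac{\ln^2n}{n^{3/2}}\Bigr).
\]
\end{theorem}

\begin{proof}
Put $H=\ln T$, $\lambda=\ln(2n)$, $\delta=n^{-1/2}$, $\beta=1-3\delta$, and $A=\frac1H\sum_{u\le T}(g(u)+c(u))/u$. By Lemma~\ref{le:avg}, it suffices to show that $A\ge(\lambda+1)/n-O(\lambda^2n^{-3/2})$. We may assume $A\le2\lambda/n$.

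Call a step $u\le T$ \emph{regular} if $g(u),c(u)\le\delta$. The regular steps have weight at least $(1-A/\delta)H$. If two regular steps $u<v$ use the same action, Lemma~\ref{le:reuse} gives $\delta^2y+1/y\ge1-2\delta$ for $y=v/u$. This fails at $y=1+3\delta$ and at $y=1/\delta$, and by convexity it fails in between.

The regular steps of each action therefore split into \emph{episodes}. Ratios within an episode are below $1+3\delta$, and ratios between episodes exceed $1/\delta$. For an episode $E$ with first step $s$ and last step $f$, we have $s\ge\beta f$. Let $m_E$ be its weight, and let
\[
p_E=\sqrt{(c(f)+n^{-2})(g(s)+n^{-2})/\beta}\ \le\ 2\delta .
\]

\begin{claim}\label{cl:room}
$\sum_E2\ln(1/p_E)\le n(H+4\ln n)$.
\end{claim}

\begin{proof}
Suppose an episode ends at $f$ and the next episode of the same action starts at $s'$. Lemma~\ref{le:reuse} gives
\[
\ln(s'/f)\ge\ln\beta-\ln(c(f)+n^{-2})-\ln(g(s')+n^{-2}).
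\]
Sum over the consecutive episodes of one action. The left sides total at most $H$. The right sides contain the terms of $\sum2\ln(1/p_E)$ for that action, except for one term $\ln\beta<0$, the first $g$-term and the last $c$-term. The latter two are at most $2\ln n$ each. Now sum over the actions.
\end{proof}

\begin{claim}\label{cl:cost}
$\sum_E(m_E^2/2+2m_Ep_E)\le\bigl(A+O(\delta\lambda/n)\bigr)H$.
\end{claim}

\begin{proof}
For $u\in E$ we have $g(u)/u\ge sg(s)/f^2$. By~\eqref{eq:leader},
\[
\frac{c(u)}u=\sum_{w=u}^{f-1}\frac{R(a_u,b_w)}{w(w+1)}+\frac{c(f)}f
\ge\frac{f-u+1}{f^2}+\frac{c(f)}f-e_u,
\qquad e_u=\frac{1+\sum_{u\le v<f}\Delta_v}{u^2}.
\]
Also $\sum_{u\in E}(f-u+1)\ge|E|^2/2$ and $|E|/f\ge\beta m_E$. Therefore
\[
\sum_{u\in E}\Bigl(\frac{g(u)+c(u)}u+e_u\Bigr)\ge\beta^2\Bigl(\frac{m_E^2}2+m_E\bigl(c(f)+g(s)\bigr)\Bigr).
\]
By Lemma~\ref{le:avg}, the errors over all episodes satisfy
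\[
\sum_ue_u\le2+\sum_{v\le T}\Delta_v\sum_{\beta v\le u\le v}u^{-2}=O(1+\delta AH).
\]
Sum over $E$, using $c(f)+g(s)\ge2\sqrt\beta\,p_E-2n^{-2}$, $\sum_Em_E\le H+1$ and $H\ge n^2$.
\end{proof}

We combine the claims. Write $p_E=e^x/(2n)$, so that $x\le\ln(4\sqrt n)\le2\lambda/3$. By the AM--GM inequality,
\[
\frac{m_E^2}2+2m_Ep_E+\frac{\lambda}{n^2}\,2\ln\frac1{p_E}\ \ge\ \frac{m_E}nF(x),
\qquad F(x)=e^x+2\sqrt{\lambda(\lambda-x)} .
\]
The derivative $F'(x)$ has the sign of $1-x/\lambda-e^{-2x}$. This function is concave, vanishes at 0, and is positive at $2\lambda/3$. Hence $F(x)\ge F(0)=2\lambda+1$ for all $x\le2\lambda/3$. Summing over the episodes and dividing by $H$ gives
\[
A+O\Bigl(\frac{\delta\lambda}n\Bigr)+\frac\lambda n\Bigl(1+\frac{4\ln n}H\Bigr)\ge\frac{2\lambda+1}n\Bigl(1-\frac A\delta\Bigr).
\]
Since $A/\delta\le2\lambda/\sqrt n$, this is the required bound.
\end{proof}

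A bounded sequence has limit inferior at most that of its logarithmic averages. So Theorem~\ref{thm:UB} bounds the limit inferior of each regret, and of the average of the two. Together with Theorem~\ref{thm:LB}(b), this proves~\eqref{eq:main} and its two variants.

\section{The larger of the two regrets}\label{sec:max}

Theorem~\ref{thm:UB} allows the players to do well at different times. We now find steps that are good for both, and then show that this must cost a constant factor. Write $\Lambda_P$ for the function in~\eqref{eq:id} belonging to player $P$, and $P'$ for the other player.

\begin{lemma}\label{le:coll}
For either player's sequence, let $Q(t)$ count the pairs $u<v\le\min\{2u,t\}$ at which the same action is played. Then $Q(t)\le\min\{\Lambda_1(t),\Lambda_2(t)\}$.
\end{lemma}

\begin{proof}
We show that $\Lambda(t)$ in~\eqref{eq:id} bounds the count for both $a$ and $b$. Let $n_u\le u$ be the number of pairs with first element $u$. For $a$, let $f\le t$ be the last occurrence of $a_u$. By~\eqref{eq:leader},
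\[
n_u\le f-u\le G(t)-G(u-1)+\sum_{v=u}^tR(a_u,b_v).
\]
For $b$, inequality~\eqref{eq:leader} gives $R(a_{u+1},b_v)\ge1-\Delta_u$ whenever $b_v=b_u$. Hence $n_u\le u\Delta_u+\sum_{v=u+1}^tR(a_{u+1},b_v)$. In both cases, sum over $u$.
\end{proof}

\begin{theorem}\label{thm:max}
Let $0<\gamma<3/8$ and let $n$ be sufficiently large. Every run of FP on an $n\times n$ game has infinitely many steps at which both regrets are at most $1/2-\gamma\ln n/n$.
\end{theorem}

\begin{proof}
Fix $\gamma'\in(\gamma,3/8)$ and $r\in(1,\sqrt2]$ with $\gamma'r^2<3/8$. Implied constants depend only on these. Put $\mu=\gamma'\ln n/n$. If the statement fails, then~\eqref{eq:id} gives $\min_P\Lambda_P(t)\le\mu t^2$ for all large $t$.

Let $t_j=\lfloor r^j\rfloor$ and $I_j=\{t_{j-1}+1,\dots,t_j\}$. We consider only large $j$, so $|I_j|=\Theta(r^j)$. \emph{Color} each $j$ with one player $P$ for whom $\Lambda_P(t_j)\le\mu t_j^2$. Let $d_P(j)$ be the least $d\ge0$ such that $j+d$ has color $P$, or $\infty$ if there is none. Put $w=\lfloor\frac12\log_r(n/\ln^5n)\rfloor$. For $i\le j$, write
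\[
i\to_Pj\ \text{ if }\ j-i+2d_P(j)\le2w,\qquad
i\Rightarrow_Pj\ \text{ if }\ i\to_Py\text{ for all }y\in[i,j].
\]
Call $i,j$ \emph{$P$-separated} if some $x$ with $i<x<j$ satisfies $i\to_Px\Rightarrow_Pj$ or $i\Rightarrow_{P'}x\to_{P'}j$.

\begin{claim}\label{cl:sep}
If $i,j$ are $P$-separated, then after discarding an $O(\ln^{-3}n)$ fraction of $I_i$ and of $I_j$, player $P$ uses disjoint sets of actions in them.
\end{claim}

\begin{proof}
We first interpret the arrows, for any $i<j$ and any $P$. If $i\to_Pj$, then
\[
\Lambda_P(t_j)\le\mu r^{2j+2d_P(j)}\le r^{i+j}/\ln^4n .
\]
By~\eqref{eq:id}, the actions of $P$ in $I_i$ then have average payoff $O(\ln^{-4}n)$ against those of $P'$ in $I_j$. If $i\Rightarrow_Pj$, the same estimate gives $\sum_{v\in I_y}\Delta_v=O(r^i/\ln^4n)$ for player $P$ and each of the $O(\ln n)$ indices $y\in[i,j]$. By~\eqref{eq:leader}, the actions of $P$ in $I_j$ then have average payoff $1-O(\ln^{-3}n)$ against those of $P'$ in $I_i$.

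Now let $x$ witness the separation. Score each action of $P$ by an average payoff when it meets the actions of $P'$ in $I_x$: the payoff to $P$ in the first case of the definition, and to $P'$ in the second. The mean score is $O(\ln^{-3}n)$ on one of $I_i,I_j$ and $1-O(\ln^{-3}n)$ on the other. Discard the steps with score at least $1/2$ from the former, and those with score below $1/2$ from the latter. Markov's inequality bounds the fractions discarded.
\end{proof}

\begin{claim}\label{cl:window}
Arbitrarily far out, there are $3w-1$ consecutive indices and a player $P$ such that any two of the indices with $j\ge i+2$ are $P$-separated.
\end{claim}

\begin{proof}
For $j\ge i+2$, each of the following implies $P$-separation.
\begin{enumerate}
\item[(i)] $j$ has color $P$ and $j-i<2w$. (Take $x=j-1$.)
\item[(ii)] $j$ has color $P'$, $j-i<2w$ and $d_{P'}(i+1)<w$. (Take $x=i+1$.)
\item[(iii)] Some $v<j$ has color $P$, with $v\Rightarrow_Pj$ and $i>v-2w$. (Take $x=\max\{v,i+1\}$.)
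\end{enumerate}

Suppose first that there are infinitely many intervals $[v,v+w-1]$ of a single color $P$. Use the indices $[v-2w+1,v+w-1]$. Pairs with $j>v$ satisfy (iii). Pairs with $j\le v$ satisfy (i) or (ii), unless $j$ has color $P'$ and $i+1,\dots,i+w$ all have color $P$. In that case take $x=i+w<j$. Then $i\to_Px$. For $y\in[x,j]$ we have $d_P(y)\le v-y$, so $y-x+2d_P(y)\le2(v-x)<2w$. Thus $x\Rightarrow_Pj$.

Otherwise, let $D<w$ be the largest length of a single-colored interval that occurs infinitely often. Far enough out, $d_1,d_2\le D$. Take such an interval $[B-D+1,B]$, of color $P$. Then $y+2d_P(y)\le B+1$ for all large $y\le B$: inside the interval $d_P(y)=0$, and before it $y+d_P(y)\le B-D+1$. Choose $v$ of color $P$ among the $w$ indices $[B+1-2w,B-w]$. Then $v\Rightarrow_PB$. The interval $[v-2w+1,B]$ has at least $3w$ indices. Its pairs with $j>v$ satisfy (iii), and the others satisfy (i) or (ii).
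\end{proof}

Take the steps belonging to the indices in Claim~\ref{cl:window}, and apply Claim~\ref{cl:sep} to all $O(\ln^2n)$ separated pairs. The discarded steps have weight $O(1/\ln n)$. Let $z_a$ be the weight of the remaining steps at which $P$ plays $a$. Then
\[
W:=\sum_az_a=(3w-1)\ln r+O(1)=(3/2-o(1))\ln n .
\]
Remaining steps $u<v$ with the same action lie in equal or adjacent sets $I_j$, so $v\le r^2u\le2u$. By Lemma~\ref{le:coll}, $Q(t)\le\mu t^2$ for large $t$. If the window is far enough out, summation by parts over it gives
\[
\sum_az_a^2\le\sum_v\frac1{v^2}+2r^2\sum_v\frac{Q(v)-Q(v-1)}{v^2}\le4r^2\mu\,(W+O(1)).
\]
Since $W^2\le n\sum_az_a^2$, we get $\gamma'r^2\ge3/8-o(1)$, a contradiction.
\end{proof}

Theorems~\ref{thm:LB}(a) and~\ref{thm:max} show that the best iterate has worst-case error $1/2-\Theta(\log n/n)$. It is natural to guess that $3/8$ can be replaced by $1/2$. The next construction, which uses ties, refutes this.

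\begin{theorem}\label{thm:turns}
There are $n\times n$ games and runs of FP with
\[
\liminf_{t\to\infty}\max\{\eps_1(t),\eps_2(t)\}\ge\frac12-\Bigl(\frac{29}{60}+o(1)\Bigr)\frac{\ln n}n .
\]
\end{theorem}

\begin{proof}
Give player 1 the intervals $[0,3],[7,14],[20,25]$ and player 2 the intervals $[3,7],[14,20],[25,29]$, repeated with period 29. Let the \emph{shadow} of $[y,y+d]$ be $[y+15,y+2d+14]$. Modulo 29, the shadows of player 1's intervals are $[15,20],[22,35],[6,15]$. Those of player 2's intervals are $[18,25],[0,11],[11,18]$. So each player's intervals are covered by the other's shadows.

Let $M=\lceil n^{1/15}\rceil$ and $\rho=N=M^{29}$. By~\eqref{eq:k}, for some $h=(29/15+o(1))\ln n/n$ there are integers $N=T_0<\dots<T_k=\rho N$ with $k<n$ and $T_j\le(1+h)T_{j-1}$. Extend them to all $j\in\mathbb Z$ by $T_{j+k}=\rho T_j$.

We define the losses of player $P$. For each interval $[y,y+d]$ of $P'$, put $\eta(s)=M^{2d-15}\le1/M$ on $[M^y,3M^y]$. Put $\eta=0$ elsewhere, and let $\Gamma(s)=\int_0^s\eta$. For each residue $i$ modulo $k$ and every $j\equiv i$, set
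\[
F_i(s)=\begin{cases}\Gamma(s)&T_{j-1}\le s\le T_j,\\
\min\{\Gamma(T_j)+s-T_j,\ \Gamma(T_{j+k-1})\}&T_j\le s\le T_{j+k-1}.\end{cases}
\]
Then $F_i\ge\Gamma$, the slopes of $F_i$ lie in $[0,1]$, $\Gamma(\rho s)=\rho\Gamma(s)$ and $F_i(\rho s)=\rho F_i(s)$. Let the loss of action $i$ against action $j$ be the average slope of $F_i$ on $[T_{j-1},T_j]$, which depends only on $j$ modulo $k$. Add an action $\sigma$. Against $\sigma$, action $i$ loses $F_i(N)/N$ and $\sigma$ loses $\Gamma(N)/N$. Against all else, $\sigma$ loses 1. Pad to size $n$ as before.

Let both players use $\sigma$ for $N$ steps, and then action $j$ in block $j$. At the times $T_j$, $j\ge0$, action $i$ has total loss $F_i(T_j)$, and losses are linear in between. So this is a run of FP, and $G$ interpolates $\Gamma$ linearly between these times.

Let $t=M^x$ be large, with $x$ in an interval of $P$. We bound $\Lambda_P(t)$. Every interval $[y,y+d]$ of $P'$ with $y<x$ has $y+d\le x$, so $\int_0^ts\eta(s)\,ds=O(t^2/n)$. Separating the opening, the completed blocks and the current block gives
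\[
\sum_{v\le t}v\Delta_v\le N^2+O(t^2/n)+ht^2/M .
\]
In the second sum of~\eqref{eq:id}, the steps $u\le6t/M^{15}$ contribute $O(t^2/n)$. Suppose $u>6t/M^{15}$ lies in block $j$. Choose an interval $[y,y+d]$ of $P'$ whose shadow contains $x$. Then $T_{j-1}\ge3M^{x-15}\ge3M^y$, so
\[
\Gamma(T_{j+k-1})=\rho\,\Gamma(T_{j-1})\ge2M^{y+2d+14}\ge2t .
\]
Thus $F_j$ has slope 1 on $[T_j,2t]$, and $a_u$ earns 0 in all later blocks up to time $t$. Pairs $u\le v$ within a block contribute at most $ht^2/4+t$, as in Lemma~\ref{le:regret}. Altogether $\Lambda_P(t)\le(1+o(1))ht^2/4$ for all large $t$, and~\eqref{eq:id} completes the proof.
\end{proof}

\section{The last iterate}\label{sec:last}

Regret changes by $O(1/t)$ at step $t$, so the upper bound of~\cite{GSSV} gives $\limsup_t\eps_P(t)\le1/2-1/(2n)$. This cannot be improved.

\begin{theorem}
Let $n\ge3$ and $\xi>0$. There is an $n\times n$ game and a starting profile such that $\limsup_t\eps_1(t)\ge1/2-1/(2n)-\xi$ under every tie-breaking rule.
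\end{theorem}

\begin{proof}
Let $\eta>0$ be small. Implied constants depend only on $n$. Let $x_i$ and $y_i$ count the plays so far of row $i$ and column $i$. We specify the game by the total payoffs $U_i$ of the rows and the total costs $C_j$ of the columns:
\[
U_i=y_i+(1-\eta)\sum_{j<i}y_j,\qquad C_1=\eta^5x_1+(n-1)x_2,\qquad
C_j=(j-2)x_1+x_j+n\sum_{i>j}x_i\quad(j\ge2).
\]
A cost $c$ at one step means a payoff $1-c/n$. We have
\[
U_{i+1}-U_i=y_{i+1}-\eta y_i\quad(1\le i<n),\qquad C_i-C_{i+1}=x_i-x_1+(n-1)x_{i+1}\quad(2\le i<n).
\]

Say that a \emph{round} begins at time $L\ge\eta^{-3}$ if column 2 is chosen next and all counts other than $x_1,y_1$ are at most $\eta^3L$. Start FP at $(n,1)$. It then plays $(1,1)$ for about $n/\eta^5$ steps, after which a round begins. We show that a round passes through the profiles
\[
(1,2),(2,2),(2,3),\dots,(n,n),(n,1),(1,1)
\]
and is followed by another round.

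Suppose column $j\ge2$ is about to be played, with $x_i,y_i=(1+O(\eta))L$ for $i<j$ and $x_i,y_i\le\eta^3L$ for $i\ge j$. While column $j$ is played, rows below $j-1$ are worse than row $j-1$. For $i>j$ we have $U_i-U_j=-\eta y_j+O(\eta^3L)$. So row $i$ is worse than row $j$ if $y_j\ge\eta L/2$, and worse than row $j-1$ otherwise. The row player therefore uses $j-1$ for $O(\eta L)$ steps, and then uses $j$.

Meanwhile $C_{j-1}-C_j$ starts nonnegative and strictly increases, and $C_i>C_{i+1}$ for $2\le i<j-1$. Up to $O(\eta L)$, we have $C_j=(j-2)L+x_j$ and $C_i=(i-2)L$ for $i>j$. If $j\ge3$, we likewise have $C_1=(n-1)L$. So column $j$ is played until $x_j,y_j=(1+O(\eta))L$. It is followed by column $j+1$, or by column 1 if $j=n$.

When the profile $(n,n)$ ends, both empirical distributions are within $O(\eta)$ of uniform. Row $n$ earns $1-O(\eta)$, and the row player's empirical strategy earns $(n+1)/(2n)+O(\eta)$. The regret is thus at least $1/2-1/(2n)-O(\eta)$.

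Column 1 is the unique cheapest column against row $n$. Against column 1, rows $2,\dots,n$ earn the same, and row 1 gains $\eta$ per step on them. So $(n,1)$ lasts $O(L/\eta)$ steps and is followed by $(1,1)$. At that time
\[
C_2-C_1\ge\bigl((n-1)(n-2)-O(\eta)\bigr)L\ge L .
\]
During $(1,1)$, row 1 stays best and only column 2 gains on column 1, at rate $\eta^5$. Column 2 is therefore chosen at some time $L'\ge L/\eta^5$. All counts other than $x_1,y_1$ are then $O(L/\eta)\le\eta^3L'$, so a new round begins.
\end{proof}

\section{Discussion}

In the worst case, keeping the best iterate of FP rather than the last increases its margin below $1/2$ from $1/(2n)$ to $\Theta(\log n/n)$. The logarithm appears because an action can be reused without lowering the regret only after its earlier uses have become a negligible part of the history.

The leading constant for the larger of the two regrets remains open, between $3/8$ and $29/60$. The construction in Theorem~\ref{thm:turns} suggests that determining it is a scheduling problem: how should the players divide logarithmic time, if one of them must always have high regret?

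\end{document}
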